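\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\usepackage{lmodern}

\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{remark}[fact]{Remark}
\newtheorem{example}[fact]{Example}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\t{{\mathfrak t}}
\def\m{{\mathfrak m}}
\def\om{\omega}
\def\la{\lambda}
\def\al{\alpha}
\def\vt{\vartheta}
\def\eee{{\rm e}}
\def\ww{{\mathbf w}}
\def\bE{{\mathbf E}}
\def\bM{{\mathbf M}}
\def\bN{{\mathbf N}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cH{{\mathcal H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Tht}{Th}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
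\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Bott-Samelson recursion for elliptic weight functions]{Bott-Samelson recursion for elliptic weight functions of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi and Weber proved a Bott-Samelson recursion and an R-matrix recursion for the fixed point restrictions of the elliptic classes of Schubert varieties in $G/B$. We show that for every simple group $G$ both recursions hold before restriction. The classes are represented by sums of theta functions, entire in the Chern roots and in the equivariant variables, which satisfy the two recursions and a Cauchy formula identically. Functions satisfying both recursions were known in type A. All the levels of theta functions that we use are necessary. Apart from the poles of the classes and finitely many torsion values of $h$, the poles in the dynamical variables can be confined to any Weyl invariant hypersurface containing one curve, and this curve cannot be avoided. We also extend the Bott-Samelson recursion, before and after restriction, to all partial flag varieties $G/P$.
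\end{abstract}

\maketitle

\section{Introduction}

Geometry gives the left and right divided difference recursions for Schubert classes only modulo the relations of the cohomology ring. For double Schubert polynomials both recursions are identities of polynomials. In this paper we construct functions with the same property for the elliptic classes of Schubert varieties, in every Lie type, and we extend the right recursion from $G/B$ to $G/P$.

\subsection{Background}
Rim\'anyi and Weber \cite{RW} attached to each Schubert variety $X_\om\subset G/B$ a Borisov-Libgober class \cite{BL} depending on a dynamical parameter. Their main theorem is the Bott-Samelson recursion, which relates $X_\om$ to $X_{\om s}$ for a simple reflection $s$. Their R-matrix recursion relates $X_\om$ to $X_{s\om}$. Both concern the restrictions of the classes to the torus fixed points. For $G=\GL_n$ the classes are represented by the weight functions of \cite{RTV}. These satisfy the R-matrix recursion identically, but the Bott-Samelson recursion only after restriction \cite[\S11]{RW}.

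Kumar, Rim\'anyi and Weber \cite{KRW} carried the classes and the R-matrix recursion over to $G/P$. Lenart, Zhao and Zhong \cite{LZZ} described the recursion operators through the Poincar\'e bundle. Lenart, Xiong and Zhong \cite{LXZ} found a restriction formula in all types and pipe dream representatives in type A. Trigonometric weight functions of types B and C are studied in \cite{Mo}. The result closest to ours is due to Weber \cite{We}: the elliptic classes of matrix Schubert varieties satisfy both recursions. It uses the embedding $\GL_n\subset\End(\CC^n)$ and is limited to type A.

\subsection{The elliptic classes}
Let $G$ be simple and simply connected, of rank $r$, with roots $\Phi\subset\t^*$, simple roots $\Pi$ and Weyl group $W$. Fix $\tau$ in the upper half plane, and put $q=\eee^{2\pi i\tau}$, $\Gamma=2\pi i(\ZZ+\tau\ZZ)$ and $\bE=\CC/\Gamma$. Let
\[
\theta(a)=(\eee^{a/2}-\eee^{-a/2})\prod_{n\ge1}(1-q^n\eee^a)(1-q^n\eee^{-a}),\qquad
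\delta(a,b)=\frac{\theta'(0)\theta(a+b)}{\theta(a)\theta(b)}.
\]
Our variables are the Chern roots $\gamma\in\t$, the equivariant variables $z\in\t$, the dynamical variables $\la\in\t^*$, and $h\in\CC$. We write $\la_\beta=\langle\la,\beta^\vee\rangle$. The elliptic Euler class of $G/B$ is $\Delta(\gamma)=\prod_{\beta>0}\theta(-\beta(\gamma))$.

Let $E_\sigma(X_\om;z,\la)$ be the local elliptic class of $X_\om$ at the fixed point $\sigma\in W$. The Main Theorem of \cite[\S4.4]{RW} says the following. The class $E_\sigma(X_{\id})$ is $1$ for $\sigma=\id$ and $0$ otherwise, and for $\al\in\Pi$, $s=s_\al$ and $\om s>\om$,
\begin{multline}\label{RWrec}
E_\sigma(X_{\om s};z,\la)=\delta(-\al(\sigma^{-1}z),\la_\al)\,E_\sigma(X_\om;z,s\la)\\
+\delta(-\al(\sigma^{-1}z),h)\,E_{\sigma s}(X_\om;z,s\la).
\end{multline}
We say that $F(\gamma,z;\la)$ {\em represents} the class of $X_\om$ if
\[
F(\sigma^{-1}z,z;\la)=\Delta(\sigma^{-1}z)\,E_\sigma(X_\om;z,\la)\qquad\text{for all }\sigma\in W.
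\]

We look for representatives in the Borel model of elliptic cohomology \cite{Ga,GR}, that is, among sums of products of a theta function of $\gamma$ and a theta function of $z$. The two levels must add up to the level of $\Delta$, which is the dual Coxeter number $g$. The relevant transformation forms (see Section \ref{conv}) are
\[
Q_{\om,j}=j\,(\gamma,\gamma)+(g-j)(z,z)-2\langle\la+h\rho,\gamma\rangle+2\langle\om\la+h\rho,z\rangle .
\]

\subsection{Recursions before restriction}
The pair $(\la,h)$ defines a point of the abelian variety
\[
Y=\big(\t^*/\Gamma\otimes\t^*_\ZZ\big)\times\bE,
\]
on which $W$ acts through $\la$. For $J\subset\Pi$ let $Y_J\subset Y$ be given by $\la_\beta=-h$ for $\beta\in J$. Thus $Y_\Pi$ is the curve $\la+h\rho=0$. Let $\Inv(\om)=\{\beta>0:\om\beta<0\}$ and
\[
\kappa_{u,v}(\la)=\prod_{\beta\in\Inv(v)\setminus\Inv(uv)}\delta(\la_\beta,h)\,\delta(-\la_\beta,h).
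\]
This product is empty when $\ell(uv)=\ell(u)+\ell(v)$.

\begin{theorem}[Main Theorem]\label{main}
Let $D\subset Y$ be any $W$-invariant hypersurface containing the curve $Y_\Pi$. Let $U\subset Y\setminus D$ be the set where the order of $h$ in $\bE$ is infinite or greater than the Coxeter number of $G$. There are meromorphic functions
\[
\ww_\om(\gamma,z;\la)=\sum_{j=1}^{g-1}\ww_{\om,j}(\gamma,z;\la),\qquad\om\in W,
\]
where $\ww_{\om,j}$ has transformation form $Q_{\om,j}$, with the following properties.
\begin{enumerate}
\item The function $\ww_\om$ represents the elliptic class of $X_\om$.
\item (Bott-Samelson recursion) For all $\om\in W$ and $\al\in\Pi$, with $s=s_\al$,
\[
\delta(-\al(\gamma),\la_\al)\,\ww_\om(\gamma,z;s\la)-\delta(-\al(\gamma),h)\,\ww_\om(s\gamma,z;s\la)
=\kappa_{\om,s}(\la)\,\ww_{\om s}(\gamma,z;\la).
\]
\item (R-matrix recursion) In the same notation,
\[
\delta(-\al(z),(\om\la)_\al)\,\ww_\om(\gamma,z;\la)+\delta(\al(z),h)\,\ww_\om(\gamma,sz;\la)
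=\kappa_{s,\om}(\la)\,\ww_{s\om}(\gamma,z;\la).
\]
\item (Cauchy formula) For all $u,v\in W$ and generic $x\in\t$,
\[
\sum_{\sigma\in W}\frac{\ww_v(\gamma,\sigma x;\la)\,\ww_u(\sigma x,z;v\la)}{\Delta(\sigma x)}=\kappa_{u,v}(\la)\,\ww_{uv}(\gamma,z;\la).
\]
\item (Poles) The product $\ww_{\om,j}\prod_{\beta\in\Inv(\om)}\theta(\la_\beta)$ is holomorphic for all $\gamma,z\in\t$ and all $(\la,h)$ lying over $U$.
\end{enumerate}
In (2)--(4) the variables $\gamma$ and $z$ are independent.
\end{theorem}

The substitution $\gamma=\sigma^{-1}z$ turns (2) into \eqref{RWrec}. The denominators $\theta(\la_\beta)$ in (5) are those already produced by \eqref{RWrec}. One possible $D$ is $\prod_{\beta\in\Phi}\theta(\la_\beta+h)=0$; factors of this kind occur in the denominators of the weight functions of \cite{RTV}. Since $Y/W$ is projective, $D$ can also be chosen to miss any finite set disjoint from $WY_\Pi$. The next statement shows that the sum over levels, the curve $Y_\Pi$ and some torsion values of $h$ have to appear in Theorem \ref{main}.

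\begin{proposition}\label{sharp}
Let $F=\sum_{j=1}^{g-1}F_j$ represent the class of $X_{\id}$. Assume that $F_j$ has transformation form $Q_{\id,j}$ and that its poles depend on $(\la,h)$ only.
\begin{enumerate}
\item[(a)] None of $F_1,\dots,F_{g-1}$ is zero.
\item[(b)] The union $D_F\subset Y$ of their polar hypersurfaces contains $Y_\Pi$.
\item[(c)] If $F=\ww_{\id}$ for a family satisfying both recursions, then $WD_F$ contains the locus $\la_\al=h=\pi i$ for each $\al\in\Pi$. Hence for $r\ge2$ Theorem \ref{main} is false with $Y\setminus D$ in place of $U$.
\end{enumerate}
\end{proposition}

We do not determine exactly which torsion orders must be excluded. The construction involves a choice when $g>2$, and no uniqueness is claimed.

\subsection{Partial flag varieties}
For $J\subsetneq\Pi$ let $P_J$ be the corresponding parabolic subgroup, $W_J$ its Weyl group, and $W^J=\{\om:\om J>0\}$. By \cite[\S6.2]{KRW}, up to a shift of the dynamical parameter, the local classes of the Schubert variety $X^J_\om\subset G/P_J$ are
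\begin{equation}\label{KRWsum}
E_\sigma(X^J_\om;z,\la)=\sum_{u\in W_J}E_{\sigma u}(X_\om;z,\la),\qquad\om\in W^J,\quad(\la,h)\in Y_J.
\end{equation}
Right multiplication by $s_\al$ is not defined on $W/W_J$ in general. The recursion survives if the parabolic subgroup is allowed to change.

\begin{theorem}[Bott-Samelson recursion for $G/P$]\label{parab}
Let $I,J\subsetneq\Pi$ and $v\in W$ satisfy $vI=J$. For $\om\in W^J$ and $(\la,h)\in Y_I$ we have
\[
\kappa_{\om,v}(\la)\,E_\sigma(X^I_{\om v};z,\la)=\sum_{u\in W/W_J}E_{u^{-1}\sigma}(X^I_v;u^{-1}z,\la)\,E_u(X^J_\om;z,v\la).
\]
Moreover, the classes of all the varieties $X^J_\om$ have representatives, entire in $\gamma$ and $z$ and $W_J$-invariant in $\gamma$, for which this recursion and the R-matrix recursion hold before restriction.
\end{theorem}

For any $I$ and $\al\in\Pi\setminus I$ one can take $v=w_{I\cup\{\al\}}w_I$, where $w_I$ is the longest element of $W_I$. Then $X^I_v=P_{I\cup\{\al\}}/P_I$ takes over the role of the fiber $\PP^1$ in the Bott-Samelson tower. For $I=\emptyset$ we get $v=s_\al$ and recover \eqref{RWrec}. These elements $v$ come from \cite{Ho}, and the pattern is that of the intertwining operators between associated parabolic subgroups \cite{KS}.

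\subsection{Method and by-products}
Section \ref{sec:theta} shows that twisted theta functions form a free module over the invariant ones. In Section \ref{sec:op} the operators of \eqref{RWrec} are made to act on this module. The main step is to find a space of generators which they preserve, and which stays regular where the operators have poles or fail to be invertible. It rests on a projectivity statement for an elliptic Hecke algebra, proved in Section \ref{sec:hecke}. Regularity at those points is what allows the specialization to $Y_J$ in Section \ref{sec:parab}. As a by-product we obtain an elliptic version of Steinberg's basis and, for $\tau$ outside a discrete set, a closed formula for functions with properties (1)--(3); see Section \ref{sec:closed}.

\subsection{Conventions}\label{conv}
All variables are additive: the quantities $h$ and $h^{\langle\la,\al^\vee\rangle}$ of \cite{RW} are our $\eee^h$ and $\eee^{\la_\al}$. We usually omit $h$ from the notation. The classes depend only on the root system and are multiplicative over its components, so the case of a reductive group follows by taking products.

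Let $\t_\ZZ$ be the coroot lattice, $\t^*_\ZZ$ the weight lattice and $\rho$ the half sum of the positive roots. Let $\al_1,\dots,\al_r$ be the simple roots and $\al_0$ the lowest root. Define positive integers $g_i$ by $g_0=1$ and $\sum_{i=0}^rg_i\al_i^\vee=0$, so that $g=\sum g_i$. The invariant form on $\t$ is normalized by $(\al_0^\vee,\al_0^\vee)=2$. It is even on $\t_\ZZ$ and embeds $\t_\ZZ$ in $\t^*_\ZZ$. We write $(-1)^\sigma$ for the sign of $\sigma\in W$.

Let $B$ be an even integral symmetric form on a lattice $\Lambda$. As in \cite[\S8.1]{RW}, a function $F$ on $\Lambda\otimes\CC$ has {\em transformation form} $B(x,x)$ if for all $\eta\in\Lambda$
\[
F(x+2\pi i\eta)=F(x),\qquad F(x+2\pi i\tau\eta)=\eee^{-B(\eta,x)-\pi i\tau B(\eta,\eta)}F(x).
\]
The lattice is $\t_\ZZ$ for $\gamma$ and $z$, it is $\t_\ZZ^*$ for $\la$, and $\ZZ$ for $h$. Forms add under multiplication of functions, and $\delta(a,b)$ has the form $2ab$.

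\section{Twisted theta functions}\label{sec:theta}

In K theory the class of the diagonal of $G/B$ is written with dual bases of the representation ring of the torus over its invariants \cite{St,KL}. In this section we establish the elliptic counterpart. It requires a nontrivial twist.

\subsection{The modules and their pairing}
For $k\in\ZZ$ and $\mu\in\t^*$ let $\Tht_k(\mu)$ be the space of entire functions on $\t$ such that for $\eta\in\t_\ZZ$
\[
f(x+2\pi i\eta)=f(x),\qquad f(x+2\pi i\tau\eta)=\eee^{-k(\eta,x)-\pi i\tau k(\eta,\eta)-\langle\mu,\eta\rangle}f(x).
\]
We call $k$ the level, and put $\Tht(\mu)=\bigoplus_k\Tht_k(\mu)$. On the abelian variety $\bE_T=\t/\Gamma\otimes\t_\ZZ$ we have $\Tht_k(\mu)=H^0(L^k\otimes\mathcal P_\mu)$. Here $L$ is ample, and $\mathcal P_\mu\in{\rm Pic}^0(\bE_T)$ is trivial exactly when $\mu\in\Gamma\otimes\t^*_\ZZ$. The function $\Delta$ is an anti-invariant element of $\Tht_g(0)$.

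By the theorem of Looijenga and Bernstein-Schwarzman \cite{Lo,BS}, the ring of invariants
\[
S=\Tht(0)^W=\CC[\vt_0,\dots,\vt_r]
\]
is a polynomial ring, with $\vt_i$ of level $g_i$. Let $S_+$ be the ideal generated by the $\vt_i$.

\begin{lemma}\label{refl}
If $f\in\Tht(\mu)$, $\al\in\Phi$ and $\al(x)=2\pi i(m+n\tau)\in\Gamma$, then $f(s_\al x)=\eee^{n\mu_\al}f(x)$.
\end{lemma}

\begin{proof}
We have $s_\al x=x-2\pi i(m+n\tau)\al^\vee$ and $(\al^\vee,x)=\al(x)(\al^\vee,\al^\vee)/2$. In level $k$ the multiplier is therefore $\exp(\pi ikmn(\al^\vee,\al^\vee)+n\mu_\al)$, and $(\al^\vee,\al^\vee)$ is even.
\end{proof}

We need two consequences. First, an anti-invariant element of $\Tht(0)$ vanishes on the zeros of $\Delta$, which are simple. So for every $\mu$ the formula
\[
\{f,f'\}(x)=\sum_{\sigma\in W}\frac{f(\sigma x)f'(\sigma x)}{\Delta(\sigma x)}
\]
defines an $S$-bilinear pairing $\Tht_k(\mu)\times\Tht_{k'}(-\mu)\to S_{k+k'-g}$. Second, for any $|W|$ elements $f_a\in\Tht(\mu)$,
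\begin{equation}\label{divis}
\det\big(f_a(\sigma x)\big)_{\sigma,a}\ \text{ is divisible by }\ \Delta(x)^{|W|/2}.
\end{equation}
Indeed, where $\al(x)\in\Gamma$ the rows $\sigma$ and $\sigma s_\al$ are proportional, so the corank is at least $|W|/2$.

\subsection{Freeness and duality}
For $w\in W$ put
\[
d(w)=\sum_{0\le i\le r,\ w\al_i<0}g_i .
\]
This is a version of the circular descent statistic of Lam and Postnikov \cite{LP}. The only linear relation among $\al_0^\vee,\dots,\al_r^\vee$ has positive coefficients. Hence the sets $\{i:w\al_i<0\}$ are exactly the nonempty proper subsets of $\{0,\dots,r\}$. In each type the set of values of the $g_i$ is an initial segment of the positive integers. It follows that the values of $d$ are exactly $1,\dots,g-1$. Also $d(w_\Pi w)=g-d(w)$.

\begin{theorem}\label{free}
Let $\mu\notin\Gamma\otimes\t^*_\ZZ$. Then $\Tht(\mu)$ is a free $S$-module with a homogeneous basis of levels $d(w)$, $w\in W$, and its pairing with $\Tht(-\mu)$ is perfect. If $e_a$ and $e^a$ are dual bases, then
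\begin{equation}\label{point}
\sum_ae_a(\sigma^{-1}z)\,e^a(z)=\begin{cases}\Delta(z)&\text{if }\sigma=\id,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The module $\Tht(\mu)$ is finite over $\Tht(0)$, hence over $S$. Its local cohomology at $S_+$ vanishes in degrees $0$ and $1$, and in degree $i+1\ge2$ it is $\bigoplus_kH^i(L^k\otimes\mathcal P_\mu)$. These groups vanish for $0<i<r$. For $k\ne0$ this is the index theorem, and for $k=0$ it holds because $\mathcal P_\mu$ is nontrivial \cite[\S\S8,16]{Mu}. So $\Tht(\mu)$ has depth $r+1$ and is free.

By Fourier expansion, $\dim\Tht_k(\mu)=|\t^*_\ZZ/k\t_\ZZ|$ for $k\ge1$. Fix a small real strictly dominant $\varepsilon\in\t^*$. The group $W\ltimes k\t_\ZZ$ permutes its alcoves simply transitively. Thus each class in $\t^*_\ZZ/k\t_\ZZ$ has a unique member $\nu$ such that $\nu+\varepsilon$ lies in a $W$-translate of the fundamental alcove. Put $m_i=\langle\nu,w\al_i^\vee\rangle$ for $i\ge1$ and $m_0=k+\langle\nu,w\al_0^\vee\rangle$, so that $\sum g_im_i=k$. The point $\nu+\varepsilon$ lies in the translate by $w$ if and only if
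\begin{equation}\label{alcove}
m_i\ge0\ \text{ when }w\al_i>0,\qquad m_i\ge1\ \text{ when }w\al_i<0\qquad(0\le i\le r).
\end{equation}
The Hilbert series of $\Tht(\mu)$ is therefore $\sum_wt^{d(w)}/\prod_i(1-t^{g_i})$, which gives the levels of a basis $e_a$.

For generic $x$, sections of high level take arbitrary values on the orbit $Wx$, while elements of $S$ are constant on it. So $\det(e_a(\sigma x))\not\equiv0$, and the same holds for $-\mu$. The Gram determinant of the pairing is then a nonzero element of $S$ of level $\sum_w(2d(w)-g)=0$. This proves perfectness. Finally, duality of the bases says that the square matrices $(e_a(\sigma z))$ and $(e^a(\sigma z)/\Delta(\sigma z))$ are inverse transposes of each other. Multiplying them in the other order gives \eqref{point}.
\end{proof}

\section{The recursion operators}\label{sec:op}

We now let the operators of Theorem \ref{main} act on theta functions. That elliptic R-operators preserve theta functions of a given level is known from integrable systems \cite{FP,Ko}. The shift by $h\rho$ used below appears in \cite{LZZ}.

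\subsection{Action on theta functions}
Put $M(\la)=\Tht(-\la-h\rho)$ and $N(\la)=\Tht(\la+h\rho)$. For $\al\in\Pi$, $s=s_\al$ and $\la_\al,h\notin\Gamma$, define operators on meromorphic functions on $\t$ by
\begin{align*}
c_\al(\la)f(x)&=\delta(-\al(x),\la_\al)f(x)-\delta(-\al(x),h)f(sx),\\
c^*_\al(\la)f(x)&=\delta(-\al(x),\la_\al)f(x)+\delta(\al(x),h)f(sx).
\end{align*}

\begin{lemma}\label{acts}
These operators restrict to level preserving $S$-linear maps
\[
c_\al(\la):M(s\la)\to M(\la),\qquad c_\al^*(\la):N(\la)\to N(s\la),
\]
and $\{c_\al(\la)f,f'\}=\{f,c^*_\al(\la)f'\}$.
\end{lemma}

\begin{proof}
Multiplication by $\delta(\pm\al(x),b)$ preserves the level and adds $\pm b\al$ to the twist $\mu$. For $f\in M(s\la)$ both terms of $c_\al(\la)f$ have the twist of $M(\la)$, because
\[
(-s\la-h\rho)-\la_\al\al=-\la-h\rho=s(-s\la-h\rho)-h\al .
\]
The residue of $\delta(a,b)$ at $a=2\pi i(m+n\tau)$ is $\eee^{-nb}$. By Lemma \ref{refl}, the residue of $c_\al(\la)f$ along $\al(x)=2\pi i(m+n\tau)$ is proportional to $\eee^{n\la_\al}-\eee^{nh}\eee^{n(\la_\al-h)}=0$. For $c_\al^*(\la)$ both twists are $s\la+h\rho$, and the residue is proportional to $\eee^{n\la_\al}-\eee^{-nh}\eee^{n(\la_\al+h)}=0$. For adjointness, replace $\sigma$ by $s\sigma$ in the terms containing $h$ and use $\Delta(sx)=-\Delta(x)$.
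\end{proof}

\subsection{Relations}
For $\om\in W$ define
\begin{equation}\label{comega}
c_\om(\la)f(x)=\sum_{\sigma\in W}(-1)^\sigma E_\sigma(X_\om;\sigma x,\la)\,f(\sigma x).
\end{equation}
The recursion \eqref{RWrec} states that $c_{\om s}(\la)=c_\al(\la)c_\om(s\la)$ when $\om s>\om$. So $c_\om(\la)$ is the product of the simple operators along any reduced word, and it maps $M(\om\la)$ to $M(\la)$. The dynamical arguments of its factors are the $\la_\beta$ with $\beta\in\Inv(\om)$.

Let $\wp$ be the Weierstrass function of $\Gamma$. The identities $\delta(-a,-b)=-\delta(a,b)$ and $\delta(a,b)\delta(a,-b)=\wp(a)-\wp(b)$ give the quadratic relation of \cite[\S5.4]{RW}:
\[
c_\al(\la)c_\al(s\la)=\wp(h)-\wp(\la_\al)=\delta(\la_\al,h)\delta(-\la_\al,h).
\]
By induction on $\ell(v)$ we obtain, for all $u,v\in W$,
\begin{equation}\label{prod}
c_v(\la)\,c_u(v\la)=\kappa_{u,v}(\la)\,c_{uv}(\la).
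\end{equation}

\section{The Hecke algebra at a point of the parameter space}\label{sec:hecke}

The operator $c_\al(\la)$ has a pole at $\la_\al=0$ and is not invertible at $\la_\al=\pm h$. To work near such points we use an algebra defined by cancellation of residues in the dynamical variables, in the spirit of \cite{GKV,ZZ}. We prove all the properties of it that we need.

\subsection{Regular operators}
For $k\ge1$, the functions $f(x;\la)$ with transformation form $k(x,x)-2\langle\la+h\rho,x\rangle$ are the sections of a line bundle on $\bE_T\times Y$ which is ample along $\bE_T$. Its direct image is an algebraic vector bundle $\cM_k$ on $Y$ with fibers $M_k(\la)$. Changing the sign of the second term gives a bundle $\cN_k$ with fibers $N_k(\la)$. The identity of twists in the proof of Lemma \ref{acts} is also an identity of transformation forms. Hence
\[
(C_\al f)(\,\cdot\,;\la)=c_\al(\la)f(\,\cdot\,;s_\al\la)
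\]
is an operator on the rational sections of $\cM_k$.

Fix $y\in U$. Let $A$ be the semilocal ring of $Y$ at the orbit $Wy$, and let $Z=A^W$. The ring $Z$ is local and Noetherian, and $A$ is finite over it. Put $\bM_k=\cM_k\otimes A$ and $\bM=\bigoplus_k\bM_k$, and define $\bN$ in the same way. The orbit $Wy$ misses $Y_\Pi$, so Theorem \ref{free} applies at each of its points. By Nakayama's lemma $\bM$ and $\bN$ are free over $S\otimes A$ of rank $|W|$. Fix dual homogeneous bases $e_a\in\bM$ and $e^a\in\bN$.

Choose an elliptic function $\varphi$ on $\bE$ with a simple pole of residue $1$ at $0$, and with no other pole among the values of the $\la_\beta$ at $y$. Define
\[
T_\al=C_\al-\varphi(\la_\al).
\]

\begin{lemma}
The operator $T_\al$ preserves $\bM$.
\end{lemma}

\begin{proof}
Let $f\in\bM$. Near $Wy$ the section $T_\al f$ has at most a simple pole along $\la_\al=2\pi i(m+n\tau)$. There $s_\al\la=\la-2\pi i(m+n\tau)\al$, so $f(x;s_\al\la)=\eee^{-n\al(x)}f(x;\la)$. The residue of $\delta(-\al(x),\la_\al)$ is $\eee^{n\al(x)}$. Thus $C_\al f$ and $\varphi(\la_\al)f$ both have residue $f$.
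\end{proof}

Let $H$ be the algebra of operators on $\bM$ generated by $A$ and the $T_\al$. It commutes with $S\otimes Z$. For each $\om$ fix a reduced word $s_{i_1}\cdots s_{i_l}$ and put $T_\om=T_{\al_{i_l}}\cdots T_{\al_{i_1}}$. Expanding the product gives
\begin{equation}\label{triang}
(T_\om f)(x;\la)=\pm\prod_{\beta\in\Inv(\om)}\delta(-\beta(x),h)\cdot f(\om x;\om\la)+\dots,
\end{equation}
where the omitted terms involve only the functions $f(\sigma x;\,\cdot\,)$ with $\sigma<\om$.

\subsection{A cyclic vector}
The condition on the order of $h$ enters through the following lemma.

\begin{lemma}\label{half}
Suppose that the order of $h$ in $\bE$ is infinite or greater than the Coxeter number. Then every $W$-orbit in $\t$ contains a point $z$ with $\beta(z)+h\notin\Gamma$ for all $\beta>0$.
\end{lemma}

\begin{proof}
It suffices to show that for any $z$ the set $\Psi=\{\beta\in\Phi:\beta(z)\equiv h\bmod\Gamma\}$ lies in an open half space, since then some element of $W$ makes all its members positive. If $h$ has infinite order, no nonempty sum of elements of $\Psi$ vanishes, and the claim follows.

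Let $h$ have finite order $m$. The roots with $\beta(z)\in\ZZ h+\Gamma$ form a closed subsystem, and we may treat each of its irreducible components $\Phi'$ separately. Comparing heights shows that the Coxeter number of $\Phi'$ is at most that of $\Phi$. Choose a coweight $\xi$ of $\Phi'$ with $\beta(z)\equiv\beta(\xi)h$ for $\beta\in\Phi'$. Let $a_i$ be the simple affine roots of an alcove of $\Phi'$ whose closure contains $\xi/m$. We have $\sum n_ia_i=1$ with positive integers $n_i$ whose sum is the Coxeter number of $\Phi'$. The Kac coordinates $k_i=m\,a_i(\xi/m)$ are nonnegative integers with $\sum n_ik_i=m>\sum n_i$, so some $k_j\ge2$.

Each $\beta\in\Psi\cap\Phi'$ is the linear part of an affine root with value $1/m$ at $\xi/m$. This affine root is positive and does not involve $a_j$. So $\beta$ is a nonnegative combination of the linear parts of the $a_i$ with $i\ne j$, and these are linearly independent.
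\end{proof}

The next proposition is an elliptic analogue of Kato's cyclicity criterion for the principal series \cite{Ka}.

\begin{proposition}\label{cyclic}
The $T_\om$ form a basis of $H$ as a left $A$-module. For every maximal ideal $\m\ne S_+$ of $S$ we have $\bM/\m\bM\simeq H$ as left $H$-modules.
\end{proposition}

\begin{proof}
We first find $v\in\bM/\m\bM$ such that the $T_\om v$ form an $A$-basis. For $z\in\t$ let $\m_z\subset S$ be the kernel of evaluation at $z$. The action of $\CC^*$ defined by the level commutes with $H$ and moves $\m$ to an ideal $\m_{z_0}$. So we may assume $\m=\m_{z_0}$, with $z_0$ as in Lemma \ref{half}.

The fibers of $\cN_2$ have no base points. Choose $p\in\bN_2$ such that $p(z_0;\,\cdot\,)$ does not vanish on $Wy$. For fixed $z$ near $z_0$, the quotients $e^a(z)/p(z)$ are elliptic in $(\la,h)$ and belong to $A$. Put
\[
v_z=\sum_a\frac{e^a(z)}{p(z)}\,e_a\in\bM,\qquad T_\om v_z\equiv\sum_an_{\om,a}(z)\,e_a\pmod{\m_z\bM},\quad n_{\om,a}(z)\in A.
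\]
For a scalar function $b$ we have $T_\al(bf)=(s_\al b)T_\al f+\varphi(\la_\al)(s_\al b-b)f$, and $s_\al b-b$ vanishes on the divisor $\la_\al=0$ of $Y$. Hence the $n_{\om,a}$ are holomorphic in $(z,\la,h)$ near $\{z_0\}\times Wy$.

Consider the matrix with entries
\[
(T_\om v_z)(\sigma^{-1}z)=\sum_an_{\om,a}(z)\,e_a(\sigma^{-1}z).
\]
By \eqref{point} and \eqref{triang} it is triangular for the Bruhat order, with diagonal entries
\[
\pm\frac{\Delta(z)}{p(z;\om\la)}\prod_{\beta\in\Inv(\om^{-1})}\delta(\beta(z),h).
\]
By the choice of $z_0$, for $\beta>0$ the function $\theta(\beta(z))\delta(\beta(z),h)$ is holomorphic and nonzero near $\{z_0\}\times Wy$. Each positive root lies in $\Inv(\om^{-1})$ for half of the elements $\om$. So the determinant of our matrix is a unit times $\Delta(z)^{|W|/2}$. By \eqref{divis} this power of $\Delta$ already divides $\det(e_a(\sigma^{-1}z))$. Therefore $\det(n_{\om,a}(z_0))$ is a unit of $A$, and we can take $v=v_{z_0}$.

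By \eqref{prod}, the algebra generated by $\CC(Y)$ and the $C_\al$ has dimension at most $|W|$ over $\CC(Y)$. The $T_\om$ are independent, so they form a basis of it. If $T=\sum b_\om T_\om$ lies in $H$, then $Tv=\sum b_\om T_\om v$ lies in $\bM/\m\bM$, which forces $b_\om\in A$. Thus $H=\bigoplus AT_\om$, and $T\mapsto Tv$ is the required isomorphism.
\end{proof}

\subsection{Projectivity}

\begin{proposition}\label{ext}
Each $\bM_k$ is a projective $H$-module. Moreover $\Ext^1_H(Q,\bM_k)=0$ for every $H$-module $Q$ which is projective over $A$.
\end{proposition}

\begin{proof}
The algebra $H$ is finite over $Z$. Let $V$ be a simple right $H$-module. It is killed by the maximal ideal $\m_Z$ of $Z$. For a maximal ideal $\m\ne S_+$ of $S$, lift the generator of $\bM/\m\bM$ to $\bM$. This gives an $H$-linear map $S\otimes H\to\bM$ between free $S\otimes A$-modules of the same rank. It is bijective modulo $\m$, hence after localization at the maximal ideal $(\m,\m_Z)$ of $S\otimes Z$. So for $i>0$ the $S$-module $\Tor_i^H(V,\bM)$ vanishes after localization at every such $\m$. In particular $\Tor_i^H(V,\bM[\vt^{-1}])=0$ for every nonempty product $\vt$ of the $\vt_j$.

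The generators of the free module $\bM$ have levels less than $g=\sum g_j$. So its local cohomology at $S_+$ lives in negative levels, and the \v{C}ech complex
\[
0\to\bM_k\to\bigoplus_j\bM[\vt_j^{-1}]_k\to\dots\to\bM[(\vt_0\cdots\vt_r)^{-1}]_k\to0
\]
is exact. Breaking it into short exact sequences from the right, we get $\Tor_i^H(V,\bM_k)=0$ for $i>0$. This holds for all simple $V$, and $\bM_k$ is finitely generated. So $\bM_k$ is projective.

It remains to prove $\Ext_H^1(Q,H)=0$. Choose $x\in\t$ such that $\beta(x)\notin\Gamma$ and $\beta(x)+h\notin\Gamma$ for all roots $\beta$, where $h$ takes its value at $y$. For $f\in\bM$ the value $f(\sigma x)$ is a section of a line bundle on $Y$, which we trivialize over $A$. By \eqref{point} the matrix $(e_a(\sigma x))$ is invertible. So $f\mapsto(f(\sigma x))_\sigma$ identifies $\bM/\m_x\bM$ with $A^{|W|}$. Consider the map
\[
\bM/\m_x\bM\to\Hom_A(H,A),\qquad f\mapsto\big(T\mapsto(Tf)(x)\big).
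\]
It is $H$-linear, where $H$ acts on the target through right multiplication on itself. By \eqref{triang}, the additive map $(f(\sigma x))_\sigma\mapsto((T_\om f)(x))_\om$ is triangular, with bijective maps on the diagonal. Hence $H\simeq\bM/\m_x\bM\simeq\Hom_A(H,A)$. Since $H$ is free over $A$, Shapiro's lemma gives $\Ext^1_H(Q,H)=\Ext^1_A(Q,A)=0$.
\end{proof}

\section{Weight functions}

In this section we pass from the local statement of Proposition \ref{ext} to a stable space of generators over $U$. The function $\ww_\om$ will be the matrix of $c_\om$ on that space.

\subsection{A stable space of generators}
The set $U$ is affine. Indeed, $D$ meets a general fiber of $Y\to\bE$ in a nonzero effective $W$-invariant divisor. The identity component of its stabilizer under translations is a proper $W$-stable abelian subvariety. This is zero because $W$ acts irreducibly on $\t^*$, so the divisor is ample \cite[\S6]{Mu}. Ampleness is a numerical property, so $\mathcal O(D)$ is ample on every fiber. Thus $U$ is the complement of a relatively ample divisor over an affine open subset of $\bE$.

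\begin{proposition}\label{compl}
There are subbundles $\cH_k\subset\cM_k|_U$, for $1\le k\le g-1$, with the following properties. At each point of $U$ the fiber $\cH(\la)=\bigoplus_k\cH_k(\la)$ satisfies $M(\la)=S\otimes\cH(\la)$. For $\al\in\Pi$ and $\la_\al\notin\Gamma$ we have $c_\al(\la)\cH(s_\al\la)\subset\cH(\la)$.
\end{proposition}

\begin{proof}
Call a map of bundles {\em compatible} if it commutes with all $C_\al$ on rational sections. We construct $\cH_k$ by induction, as the image of a compatible projector of $\cM_k|_U$, with fibers complementary to $S_+M(\la)\cap M_k(\la)$. Given $\cH_j$ for $j<k$, consider the multiplication map
\[
\iota:\mathcal K=\bigoplus_{j<k}S_{k-j}\otimes\cH_j\longrightarrow\cM_k|_U .
\]
It is compatible. By Theorem \ref{free} it is injective on each fiber, with image $S_+M(\la)\cap M_k(\la)$. So its cokernel is a vector bundle.

Fix $y\in U$ and use the notation of Section \ref{sec:hecke}. The $H$-module $\mathcal K\otimes A$ is a direct summand of a finite sum of modules $\bM_j$. By Proposition \ref{ext}, $\iota\otimes A$ has an $H$-linear left inverse. Clearing denominators, we get a compatible map $p_y:\cM_k|_U\to\mathcal K$ with $p_y\iota=b_y\cdot\id$, where $b_y\in\CC[U]^W$ and $b_y(y)\ne0$. Since $U/W$ is affine, there is a finite sum $\sum a_yb_y=1$ with $a_y\in\CC[U]^W$. Invariant functions commute with the $C_\al$, so $\sum a_yp_y$ is a compatible left inverse of $\iota$. Let $\cH_k$ be its kernel. By Theorem \ref{free} there are no generators above level $g-1$.
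\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $e_a$ be a homogeneous local frame of $\cH$, and let $e^a$ be the dual $S$-basis of $N(\la)$. The Gram determinant is a nowhere vanishing function of $(\la,h)$, so the $e^a$ are regular local sections. Define
\[
\ww_{\id}(\gamma,z;\la)=\sum_ae_a(\gamma;\la)\,e^a(z;\la),\qquad\ww_\om(\la)=\big(c_\om(\la)\otimes1\big)\ww_{\id}(\om\la).
\]
Here the first tensor factor refers to $\gamma$ and the second to $z$. The sum does not depend on the frame. Its part $\ww_{\id,j}$ with $e_a$ of level $j$ is thus a regular section of $\cM_j\otimes\cN_{g-j}$ over $U$, and has transformation form $Q_{\id,j}$. The factorization of $c_\om(\la)$ into simple operators shows that the corresponding part $\ww_{\om,j}$ of $\ww_\om$ has the form $Q_{\om,j}$ and satisfies (5). Property (1) follows from \eqref{point} and \eqref{comega}. Property (2) follows from \eqref{prod} with $u=\om$ and $v=s$.

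It suffices to prove (3) and (4) for generic $(\la,h)$. Let $\tilde e_b$ be a homogeneous basis of $\cH(s\la)$, with dual basis $\tilde e^{\,b}$. By Proposition \ref{compl} we have $c_\al(\la)\tilde e_b=\sum_am_{ab}e_a$ with complex numbers $m_{ab}$. By adjointness $c^*_\al(\la)e^a=\sum_bm_{ab}\tilde e^{\,b}$. Therefore
\[
\big(c_\al(\la)\otimes1\big)\ww_{\id}(s\la)=\sum_{a,b}m_{ab}\,e_a(\gamma)\,\tilde e^{\,b}(z)=\big(1\otimes c^*_\al(\la)\big)\ww_{\id}(\la).
\]
Replace $\la$ by $\om\la$ and apply $c_\om(\la)\otimes1$. By \eqref{prod} the left side becomes $\kappa_{s,\om}(\la)\ww_{s\om}(\la)$. The right side becomes $(1\otimes c_\al^*(\om\la))\ww_\om(\la)$. This is (3).

Finally, let $e_a$ be a basis of $\cH(v\la)$, and put $f=\ww_u(\,\cdot\,,z;v\la)$. Since $f\in\cH(v\la)$, the functions $\{f,e^a\}$ are constant and are the coordinates of $f$. The left side of (4) is thus
\[
\sum_a\{f,e^a\}\,c_v(\la)e_a(\gamma)=c_v(\la)f(\gamma).
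\]
By \eqref{prod} this equals the right side. \qed

\begin{remark}\rm
Let $\vt\in S_1$ be nonzero. The functions $\sum_j(\vt(z)/\vt(\gamma))^{j-1}\ww_{\om,j}$ still satisfy (1)--(3). They have the single transformation form $Q_{\om,1}$, at the cost of poles along $\vt(\gamma)=0$.
\end{remark}

\subsection{Proof of Proposition \ref{sharp}}
At a point $(\la,h)\notin D_F$ write $F=\sum_af_a(\gamma)f'_a(z)$, with $f_a\in M_{j_a}(\la)$ and $f'_a\in N_{g-j_a}(\la)$, using only levels $j_a$ with $F_{j_a}\ne0$. Since $F$ represents the class of a point, every $f\in M(\la)$ satisfies
\[
f(x)=\sum_{\sigma\in W}\frac{F(x,\sigma x)f(\sigma x)}{\Delta(\sigma x)}=\sum_af_a(x)\,\{f,f'_a\}(x).
\]
So the $f_a$ generate $M(\la)$ over $S$. For generic $\la$, Theorem \ref{free} requires generators of every level from $1$ to $g-1$. This proves (a). If $\la+h\rho=0$, then $1\in M(\la)$, and $1$ is not generated by elements of positive level. This proves (b).

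For (c), suppose that $\la_\al=h=\pi i$ and that neither $(\la,h)$ nor $(s\la,h)$ lies in $D_F$, where $s=s_\al$. The left sides of (2) and (3) for $\om=\id$ are equal. Choose $z$ with $\al(z)=\pi i$ and $\Delta(z)\ne0$. Since $\delta(\pm\pi i,\pi i)=0$, the left side of (3) vanishes. Hence $F(\gamma,z;s\la)=F(s\gamma,z;s\la)$ for all $\gamma$. At $\gamma=z$ this says $\Delta(z)=0$, a contradiction. For $r\ge2$ the locus $\la_\al=h=\pi i$ is infinite and meets $WY_\Pi$ in a finite set. So there is an admissible $D$ which does not contain it. \qed

\section{Bott-Samelson recursion for partial flag varieties}\label{sec:parab}

We now specialize to the loci $Y_J$ and prove Theorem \ref{parab} in a more precise form. In formulas, a point of $Y_J$ is represented by $(\la,h)$ with $\la_\beta=-h$ exactly, for $\beta\in J$.

For $J\subsetneq\Pi$ the variety $Y_J$ is irreducible of dimension at least two, so it is not contained in $WY_\Pi$. Choose $D$ so that it contains none of these $Y_J$. No $\la_\beta$ vanishes identically on $Y_J$. Thus all $c_\om(\la)$ and, by Theorem \ref{main}(5), all $\ww_\om$ restrict to $Y_J$. Let $\Delta_J$ be the factor of $\Delta$ corresponding to the roots spanned by $J$, and define
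\[
\pi_Jf(\gamma)=\sum_{u\in W_J}\frac{f(u\gamma)}{\Delta_J(u\gamma)},\qquad\ww^J_\om=\pi_J\ww_\om\quad\text{for }(\la,h)\in Y_J.
\]

\begin{theorem}\label{parab2}
The functions $\ww^J_\om$ are entire in $\gamma$ and $z$, are $W_J$-invariant in $\gamma$, and satisfy the R-matrix recursion of Theorem \ref{main}. They vanish for $\om\notin W^J$. For $\om\in W^J$ we have
\begin{equation}\label{restrJ}
\ww_\om^J(\sigma^{-1}z,z;\la)=\frac{\Delta(\sigma^{-1}z)}{\Delta_J(\sigma^{-1}z)}\,E_\sigma(X^J_\om;z,\la).
\end{equation}
If $vI=J$, $\om\in W^J$ and $(\la,h)\in Y_I$, then for all $\gamma$ and $z$
\begin{equation}\label{BSJ}
\kappa_{\om,v}(\la)\,\ww^I_{\om v}(\gamma,z;\la)=\sum_{\sigma\in W_J\backslash W}(-1)^\sigma\frac{\Delta_J(\sigma\gamma)}{\Delta_I(\gamma)}\,E_\sigma(X^I_v;\sigma\gamma,\la)\,\ww^J_\om(\sigma\gamma,z;v\la).
\end{equation}
\end{theorem}

\begin{proof}
On $Y_J$ the twist $\la+h\rho$ vanishes on the coroots of $J$. By Lemma \ref{refl}, the $W_J$-antisymmetrization of an element of $M(\la)$ is divisible by $\Delta_J$. So $\ww^J_\om$ is entire. The operator $\pi_J$ acts on $\gamma$ only, so it preserves the R-matrix recursion. Formula \eqref{restrJ} follows from \eqref{KRWsum}.

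If $\beta\in\Pi$ and $\la_\beta=-h$, then
\begin{equation}\label{degen}
c_\beta(\la)=-(1+s_\beta)\circ\delta(\beta(\,\cdot\,),h).
\end{equation}
The image of this operator consists of $s_\beta$-invariant functions. Hence $\pi_Jc_\beta(\la)=0$ on $Y_J$ for $\beta\in J$. If $\om\notin W^J$, then $c_\om(\la)=c_\beta(\la)c_{\om s_\beta}(s_\beta\la)$ for some $\beta\in J$. Thus
\begin{equation}\label{vanish}
\pi_Jc_\om(\la)=0\qquad\text{for }\om\notin W^J,\ (\la,h)\in Y_J,
\end{equation}
and in particular $\ww^J_\om=0$.

Now let $vI=J$ and $(\la,h)\in Y_I$. Then $v\in W^I$ and $(v\la,h)\in Y_J$. By \eqref{comega} and \eqref{KRWsum},
\[
\pi_Ic_v(\la)f(\gamma)=\sum_{\sigma\in W}k_\sigma(\gamma)f(\sigma\gamma),\qquad k_\sigma(\gamma)=(-1)^\sigma\frac{E_\sigma(X_v^I;\sigma\gamma,\la)}{\Delta_I(\gamma)}.
\]
For $\beta\in J$ we have $s_\beta v=vs_{v^{-1}\beta}\notin W^I$. So \eqref{prod} and \eqref{vanish} give $\pi_Ic_v(\la)c_\beta(v\la)=0$. By \eqref{degen} this means that $\pi_Ic_v(\la)(1+s_\beta)=0$ on meromorphic functions, that is, $k_{s_\beta\sigma}=-k_\sigma$. Collecting the terms in each coset $W_J\sigma$, we find
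\[
\pi_Ic_v(\la)f(\gamma)=\sum_{\sigma\in W_J\backslash W}k_\sigma(\gamma)\,\Delta_J(\sigma\gamma)\,(\pi_Jf)(\sigma\gamma).
\]
Take $f=\ww_\om(\,\cdot\,,z;v\la)$. By \eqref{prod} the left side is $\kappa_{\om,v}(\la)\ww^I_{\om v}$, which proves \eqref{BSJ}.
\end{proof}

To obtain the formula of Theorem \ref{parab}, substitute $\gamma=\sigma_0^{-1}z$ in \eqref{BSJ}, apply \eqref{restrJ}, and put $u=\sigma_0\sigma^{-1}$.

\begin{example}\rm
Let $G=\SL_n$, $I=\Pi\setminus\{\al_1\}$, $J=\Pi\setminus\{\al_{n-1}\}$ and $v=s_{n-1}\cdots s_1$. The recursion carries the classes of the dual projective space to those of $\PP^{n-1}$. Here $X_v^I=\PP^{n-1}$, and its boundary is a hyperplane. If $\sigma(1)=i$ and $u(n)=k$, the coefficient in Theorem \ref{parab} is
\[
\prod_{j\ne i}\delta(z_j-z_i,b_j),\qquad b_k=\la_{\al_1}-(n-2)h,\quad b_j=h\ \text{ for }j\ne k.
\]
\end{example}

\section{A closed formula}\label{sec:closed}

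If one asks only for meromorphic dependence on $(\la,h)$, the splitting of Proposition \ref{compl} can be replaced by averaging over $W$. This leads to an explicit formula.

\subsection{An elliptic Steinberg basis}
Let $\varpi_i$ be the fundamental weights. For $w\in W$ put $\nu_w=\sum_{i\ge1,\,w\al_i<0}w\varpi_i$ and
\[
\Theta_w(x;\mu)=\sum_{\eta\in\t_\ZZ}\exp\Big(d(w)\big(\pi i\tau(\eta,\eta)+(\eta,x)\big)+\langle\nu_w,x+2\pi i\tau\eta\rangle+\langle\mu,\eta\rangle\Big).
\]
Shifting the summation index shows that $\Theta_w\in\Tht_{d(w)}(\mu)$.

\begin{proposition}\label{stein}
For $\tau$ outside a discrete subset of the upper half plane, and for generic $\mu$, the $\Theta_w$ form an $S$-basis of $\Tht(\mu)$.
\end{proposition}

\begin{proof}
The levels are those of Theorem \ref{free}, so it suffices to prove linear independence over $S$. For this we show that the holomorphic function $\det(\Theta_w(\sigma x;\mu))$ of $(\tau,\mu,x)$ is not identically zero. Take $\mu=2\pi i\tau\varepsilon$, with $\varepsilon$ as in the proof of Theorem \ref{free}, and let $k=d(w)$. The exponent of $q$ in the term indexed by $\eta$ is
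\[
\big(|\nu_w+\varepsilon+k\eta|^2-|\nu_w+\varepsilon|^2\big)/2k .
\]
By \eqref{alcove}, the point $\nu_w+\varepsilon$ lies in an open alcove of $W\ltimes k\t_\ZZ$ with vertex $0$. It is therefore closer to $0$ than to any other point of $k\t_\ZZ$, and the exponent is positive for $\eta\ne0$. So $\Theta_w\to\eee^{\langle\nu_w,x\rangle}$ as ${\rm Im}\,\tau\to\infty$. By \cite{St} these characters form a basis of $\ZZ[\t^*_\ZZ]$ over its $W$-invariants. Hence the limit of the determinant is not zero.
\end{proof}

\subsection{Averaging}
Let $\tau$ be as in Proposition \ref{stein}, and put $\mu=-\la-h\rho$. Let $\mathsf A(\gamma,z)$ be the matrix $(\Theta_w(\sigma z;\mu))_{\sigma,w}$ with the row $\sigma=\id$ replaced by $(\Theta_w(\gamma;\mu))_w$. If $\Theta^w$ is the dual basis, then \eqref{point} and Cramer's rule give
\[
F(\la):=\Delta(z)\,\frac{\det\mathsf A(\gamma,z)}{\det\mathsf A(z,z)}=\sum_w\Theta_w(\gamma)\,\Theta^w(z).
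\]
Put $n_v(\la)=\prod_{\beta\in\Inv(v)}\delta(-\la_\beta,h)$ and $\hat c_v(\la)=c_v(\la)/n_v(\la)$. The adjoint $\hat c^{\,*}_v(\la)$ is, up to the same factor, a product of the operators $c_\al^*$.

\begin{proposition}
For generic $(\la,h)$ the functions
\[
\ww'_\om(\la)=\frac{n_\om(\la)}{|W|}\sum_{uv=\om}\big(\hat c_v(\la)\otimes\hat c^{\,*}_u(v\la)\big)F(v\la)
\]
lie in $\bigoplus_jM_j(\la)\otimes N_{g-j}(\om\la)$ and satisfy (1)--(3) of Theorem \ref{main}. The sum is over all $|W|$ factorizations of $\om$.
\end{proposition}

\begin{proof}
The normalization gives $\hat c_s(\la)\hat c_s(s\la)=1$ for simple $s$. Hence $\hat c_v(\la)\hat c_u(v\la)=\hat c_{uv}(\la)$ for all $u$ and $v$. Applying $\hat c_s(\la)\otimes1$ to the sum at $s\la$ replaces $v$ by $vs$. Applying $1\otimes\hat c_s^{\,*}(\om\la)$ to the sum at $\la$ replaces $u$ by $su$. Since $n_v(\la)n_u(v\la)=\kappa_{u,v}(\la)n_{uv}(\la)$, this gives (2) and (3).

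The fixed point restrictions depend only on the image in
\[
M(\la)\otimes_SN(\om\la)=\Hom_S(M(\om\la),M(\la)).
\]
There each summand equals $\hat c_v(\la)\hat c_u(v\la)=\hat c_\om(\la)$. So $\ww'_\om$ has the same image $c_\om(\la)$ as $\ww_\om$, which gives (1).
\end{proof}

We do not claim properties (4) and (5), or quasi-periodicity in $(\la,h)$, for the functions $\ww'_\om$.

\section{Tables}

\subsection{$G=\SL_2$}
Use the coordinate on $\t$ in which $\al(x)=2x$, and let $l=\la_\al$. Here $g=2$ and $\cH=\cM_1$, so no choice is involved. An element of $M_1(\la)\otimes N_1(\om\la)$ is determined by its two restrictions, and we find
\[
\ww_{\id}=\frac{\theta(-z-\gamma)\,\theta(z-\gamma+l+h)}{\theta(l+h)},\qquad
\ww_s=\frac{\theta'(0)\,\theta(z-\gamma+h)\,\theta(l-z-\gamma)}{\theta(h)\,\theta(l)}.
\]
These are the weight functions for $n=2$ in \cite[\S6.1]{RW}, with $\gamma_1=\gamma$ and $z_1=-z_2=z$. The pole at $l=-h$ is the one required by Proposition \ref{sharp}(b).

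\subsection{The number of terms}
For generic $(\la,h)$ the function $\ww_{\id,j}$ is a sum of $\#\{w:d(w)=j\}$ products of a theta function of $\gamma$ and a theta function of $z$. By the proof of Proposition \ref{sharp}(a), no representative of the form considered there has fewer. By the proof of Theorem \ref{free}, these numbers are the coefficients of
\[
|\t^*_\ZZ/\t_\ZZ|\cdot\prod_{i=0}^r(1-t^{g_i})\cdot\sum_{k\ge1}k^rt^k .
\]

\begin{center}{\def\arraystretch{1.25}
\begin{tabular}{|c|c|l|}
\hline
type&$g$&number of terms for $j=1,\dots,g-1$\\ \hline\hline
$A_2$&3&3, 3\\ \hline
$C_2$&3&4, 4\\ \hline
$G_2$&4&3, 6, 3\\ \hline
$A_3$&4&4, 16, 4\\ \hline
$C_3$&4&8, 32, 8\\ \hline
$B_3$&5&4, 20, 20, 4\\ \hline
$D_4$&6&4, 48, 88, 48, 4\\ \hline
$F_4$&9&4, 56, 192, 324, 324, 192, 56, 4\\ \hline
\end{tabular}}
\end{center}

\end{document}
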